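\documentclass{amsart}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\RDqRA}{\mathsf{RDqRA}}
\newcommand{\Rel}{\mathbf{Rel}}
\newcommand{\NEXP}{\textup{NEXPTIME}}
\newcommand{\coNEXP}{\textup{coNEXPTIME}}
\newcommand{\comp}{\mathbin{;}}
\newcommand{\sq}{\sqsubseteq}
\newcommand{\size}[1]{\lVert #1\rVert}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Deciding equations in representable DqRAs]{The equational theory of
representable distributive quasi relation algebras is decidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{03G15, 03B25, 03B47, 06F05}
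\keywords{quasi relation algebra, relation algebra, representability,
decidability, Lambek calculus}

\begin{abstract}
We prove that the representable distributive quasi relation algebras of Craig
and Robinson have a decidable equational theory, and that this theory is
coNEXPTIME-complete. These are algebras of binary relations with intersection,
union, composition and three negations, and they include all representable
relation algebras. The variety that they generate is generated by its finite
representable members, although it has no equational basis in finitely many
variables. As a consequence we obtain a decision procedure, of optimal
complexity, for the fragment of Tarski's calculus of relations with
intersection, union, composition and both residuals. Equivalently, validity in
the relational models of the Lambek calculus with both additive connectives is
decidable. Both results are sharp. The first fails if the automorphism used in
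a representation must have finite order. The second fails if identity,
converse, complement or a lattice bound is added to the signature.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In 1941 Tarski~\cite{Tar41} announced that no algorithm decides which equations
are true of binary relations (see~\cite{TG87} for a proof). The problem remains
undecidable for terms built from a single variable by union, composition and
complement~\cite{Nak26}. Decidability can be recovered by weakening the
associativity of composition, as shown by N\'emeti~\cite{Nem87}, or by keeping
only operations that preserve inclusion (cf.~\cite{AB95}).

Galatos and Jipsen~\cite{GJ13} took a different route. Their quasi relation
algebras keep both associativity and negation, but the negation need not be
Boolean, and the resulting variety has a decidable equational theory. These
algebras are defined by axioms. Craig and Robinson~\cite{CR25} brought binary
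relations back into the picture by constructing distributive quasi relation
algebras (DqRAs) from a poset with an order automorphism $\alpha$ and a dual
order automorphism $\beta$. This gives the class $\RDqRA$ of
\emph{representable} DqRAs, which contains the representable relation algebras.
Later papers have supplied a duality theory and several constructions that
preserve representability~\cite{CJR25,CMR25,CMR26,MR26}. They do not settle
whether decidability, which is a main reason for studying quasi relation
algebras, survives the return to concrete relations.

We show that it does. The equational theory of $\RDqRA$ is decidable and
$\coNEXP$-complete, and an equation that fails in $\RDqRA$ fails in a finite
representable algebra (Theorem~\ref{thm:main}).

The theorem also says something new about ordinary binary relations. Consider
the signature of intersection, union, composition and the two residuals of
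composition. This is the language of the Lambek calculus with additive
connectives. If union is omitted, then the valid inequalities are those
derivable in a decidable sequent calculus, by the completeness theorems of
Andr\'eka and Mikul\'as~\cite{AM94} and Mikul\'as~\cite{Mik15} (see also
Kuznetsov~\cite{Kuz23}). Abstract distributive residuated lattices also have a
decidable equational theory~\cite{Koz09}. However, Hirsch and
Mikul\'as~\cite{HM11} proved that, once union is present, the equations true of
binary relations are not finitely based. To our knowledge no decision procedure
for them was known. We prove that they too form a $\coNEXP$-complete set
(Corollary~\ref{cor:lambek}).

Our proof does not use an axiomatisation. We build a counterexample by adding
witnesses for compositions one at a time, as in the step-by-step constructions
of~\cite{AM94,HH02}. Such constructions usually run forever. Here the points
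are placed on a helix, with $\alpha$ acting as one full turn, and only pairs
that are at most one turn apart need attention. We assign weights to these
pairs in such a way that each new witness makes a turn through it strictly
lighter. This forces the construction to stop after exponentially many steps.

Section~\ref{sec:prelim} recalls the definition of $\RDqRA$. In
Section~\ref{sec:arcs} we associate algebras with helices and prove that they
are representable. The decision procedure and the matching lower bound are in
Section~\ref{sec:decide}.

In Section~\ref{sec:limits} we examine the limits of these results. The
equational theory becomes undecidable if we allow only finite posets, or only
automorphisms $\alpha$ of finite order (Theorem~\ref{thm:finiteorder}). The
decidable fragment of Tarski's calculus cannot be enlarged by any of his
remaining basic operations (Theorem~\ref{thm:maximal}). Finally, the equations
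of $\RDqRA$ have no basis in finitely many variables (Theorem~\ref{thm:nfb}),
so in particular they are not the equations of abstract DqRAs.
Section~\ref{sec:conclusions} lists some open questions.

\section{Representable distributive quasi relation algebras}\label{sec:prelim}

A \emph{quasi relation algebra} (qRA)~\cite{GJ13} is an algebra
$\langle A,\wedge,\vee,\cdot,1,0,{\sim},-,{}'\rangle$ with the following
properties. The reduct $\langle A,\wedge,\vee\rangle$ is a lattice and
$\langle A,\cdot,1\rangle$ is a monoid whose product has residuals $\backslash$
and $/$. The maps ${\sim}a=a\backslash 0$ and $-a=0/a$ are mutually inverse.
With $a+b={\sim}(-b\cdot -a)$, we have
\[
a''=a,\qquad (a\vee b)'=a'\wedge b',\qquad ({\sim}a)'=-(a'),\qquad
(a\cdot b)'=a'+b'.
\]
The residuals are given by the terms $a\backslash b={\sim}(-b\cdot a)$ and
$b/a=-(a\cdot{\sim}b)$, and $a+b$ is also equal to
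$-({\sim}b\cdot{\sim}a)$. A qRA is \emph{cyclic} if it satisfies ${\sim}a=-a$,
and it is a DqRA if its lattice is distributive. We often write $ab$ for
$a\cdot b$, and products bind more tightly than $\wedge$ and $\vee$.

We now recall the construction of~\cite[Corollary~3.16]{CR25}, written
pointwise. Let $(X,\le)$ be a poset, $\alpha$ an order automorphism, and
$\beta$ a self-inverse dual order automorphism with $\alpha\beta\alpha=\beta$.
Define two permutations of $X^2$ by
\begin{equation}\label{eq:sigma}
\sigma(x,y)=(y,\alpha x),\qquad \mu(x,y)=(\beta\alpha x,\beta y).
\end{equation}
Note that $\sigma^2(x,y)=(\alpha x,\alpha y)$ and
$\sigma\mu(x,y)=(\beta y,\beta x)$. We write $\comp$ for composition of
relations. The \emph{full DqRA} over $(X,\le,\alpha,\beta)$ consists of all
$R\subseteq X^2$ with ${\le}\comp R\comp{\le}=R$. Its operations are $\cap$,
$\cup$ and $\comp$, its constants are $1={\le}$ and $0=-1$, and for a pair $e$,
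\begin{equation}\label{eq:neg}
e\in -R\iff \sigma e\notin R,\quad\
e\in{\sim}R\iff\sigma^{-1}e\notin R,\quad\
e\in R'\iff\mu e\notin R.
\end{equation}
It follows that $(x,y)\in 0$ if and only if $y\not\le\alpha x$, and that
\begin{align}
(x,y)\in R+S&\iff \text{for all } z,\ (x,\alpha z)\in R\text{ or }(z,y)\in S,
\label{eq:plus}\\
(x,y)\in R\backslash S&\iff \text{for all } z,\ (z,x)\in R
\text{ implies }(z,y)\in S,\notag\\
(x,y)\in S/R&\iff \text{for all } z,\ (y,z)\in R
\text{ implies }(x,z)\in S.\notag
\end{align}
A DqRA is \emph{representable} if it embeds in a product of full
DqRAs~\cite[Definition~4.5]{CR25}.

We write $\Rel(X)$ for the full DqRA in which $\le$, $\alpha$ and $\beta$ are
all the identity. It is term equivalent to the relation algebra of all binary
relations on $X$, since $R'$ is the complement of $R$ and ${\sim}(R')$ is its
converse. Let $\Lambda$ be the signature $\{\wedge,\vee,\cdot,\backslash,/\}$.

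\begin{lem}\label{lem:fragment}
A $\Lambda$-equation holds in $\RDqRA$ if and only if it holds in $\Rel(X)$ for
every set $X$.
\end{lem}

\begin{proof}
Each $\Rel(X)$ is in $\RDqRA$. Conversely, by the formulas above, the
$\Lambda$-reduct of a full DqRA over $X$ is a subalgebra of the
$\Lambda$-reduct of $\Rel(X)$.
\end{proof}

A \emph{literal} is a variable to which a possibly empty string of the
operations ${\sim}$, $-$, $'$ has been applied. A \emph{normal term} is built
from literals, $0$ and $1$ using $\wedge$, $\vee$, $\cdot$ and $+$. Its
\emph{size} $\size{s}$ is the number of nodes of its syntax tree, where $+$ is
treated as a primitive symbol.

\begin{lem}\label{lem:normal}
From an equation $s=t$ one can compute in polynomial time a normal term $u$
such that, in every qRA, $s=t$ is equivalent to $u\le 0$.
\end{lem}

\begin{proof}
By residuation, $s=t$ is equivalent to
$(s\cdot{\sim}t)\vee(t\cdot{\sim}s)\le 0$. Replace any residuals by their
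defining terms. Each of ${\sim}$, $-$, $'$ interchanges $\wedge$ with $\vee$,
$0$ with $1$, and $\cdot$ with $+$. (In the last case ${\sim}$ and $-$ also
reverse the order of the arguments.) We can therefore push the unary operations
down to the variables, which increases the size at most quadratically.
\end{proof}

\section{Algebras of arcs}\label{sec:arcs}

In this section we describe the algebras in which our counterexamples will be
found. Their operations are relativised to a set of short pairs, so that
evaluating a term is a local matter. We then show that the relativisation can
be removed.

\subsection{Helices}

Let $\mathbb Z[1/3]$ be the set of rationals whose denominator is a power
of~$3$. We use it because no two of its elements differ by $1/2$.

\begin{df}
A \emph{helix} $\mathbf P=(P,\sq,\alpha,\rho)$ is a poset $(P,\sq)$ with an
order automorphism $\alpha$ and a \emph{height function}
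$\rho\colon P\to\mathbb Z[1/3]$ such that
\[
x\sq\alpha x,\qquad \rho(\alpha x)=\rho(x)+1,\qquad
x\sqsubset y\ \Longrightarrow\ \rho(x)<\rho(y).
\]
An \emph{arc} is a pair $(x,y)$ with $x\sq y\sq\alpha x$, and $W$ denotes the
set of arcs. An \emph{orbit} is a set $\{\alpha^kx\mid k\in\mathbb Z\}$. A
helix is \emph{symmetric} if it is equipped with a self-inverse dual order
automorphism $\beta$ such that $\alpha\beta\alpha=\beta$ and
$\rho(\beta x)=-\rho(x)$.
\end{df}

Arcs are analogous to the simple elements of Garside theory~\cite{Deh15}. If
$(x,y)$ is an arc and $x\sq x_1\sq y_1\sq y$, then
$y_1\sq\alpha x\sq\alpha x_1$. So $(x_1,y_1)$ is an arc, which we call a
\emph{subarc} of $(x,y)$.

Every helix $\mathbf P$ has a symmetric \emph{double}. Add a disjoint copy
$\{\bar x\mid x\in P\}$ of $P$, with its points incomparable to those of $P$,
and put
\[
\bar x\sq\bar y\iff y\sq x,\quad\ \alpha\bar x=\overline{\alpha^{-1}x},\quad\
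\rho(\bar x)=-\rho(x),\quad\ \beta x=\bar x,\quad\ \beta\bar x=x.
\]

For the rest of this section $\mathbf P$ is a symmetric helix. Define $\sigma$
and $\mu$ on $P^2$ by~\eqref{eq:sigma}. Each of the conditions
$y\sq\alpha x\sq\alpha y$ and $\beta\alpha x\sq\beta y\sq\beta x$ is equivalent
to $x\sq y\sq\alpha x$, so $\sigma$ and $\mu$ permute $W$. For $R,S\subseteq W$
define $-R$, ${\sim}R$, $R'\subseteq W$ by~\eqref{eq:neg}, with $e$ ranging
over $W$, and put
\[
R\cdot S=(R\comp S)\cap W.
\]
This product is associative because $W$ is closed under subarcs. Unfolding
$R+S={\sim}(-S\cdot -R)$ shows that an arc $(x,y)$ lies in $R+S$ if and only if
\begin{equation}\label{eq:arcplus}
(x,\alpha z)\in R\ \text{ or }\ (z,y)\in S
\qquad\text{for all $z$ with }\alpha^{-1}y\sq z\sq x.
\end{equation}
For such $z$ we have $z\sq x\sq y\sq\alpha z\sq\alpha x$. Thus $(x,\alpha z)$
and $(z,y)$ are arcs, and both have $(x,y)$ as a subarc.

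\begin{df}
A \emph{unit} of $\mathbf P$ is a set $I\subseteq W$ that contains all pairs
$(x,x)$, satisfies $I\cdot I\subseteq I$, and is invariant under $\sigma^2$ and
$\sigma\mu$. The \emph{algebra of arcs} $\mathbf A(\mathbf P,I)$ consists of
all $R\subseteq W$ with $I\cdot R\cdot I=R$. Its operations are $\cap$, $\cup$,
$\cdot$, ${\sim}$, $-$, $'$, and its constants are $1=I$ and $0=-I$.
\end{df}

Closure under the operations is part of Theorem~\ref{thm:arcs} below.

\subsection{Representing algebras of arcs}

To represent $\mathbf A(\mathbf P,I)$ we divide the pairs that are not arcs
into two sets. Those in the set $B$ below will belong to every relation, and
the others to none. Consider three conditions on $(x,y)\in P^2$:
\[
\text{(a) } x\sq y,\qquad \text{(b) } y\not\sq\alpha x,\qquad
\text{(c) } \rho(y)-\rho(x)>1/2.
\]
Let $B$ be the set of pairs that satisfy (b) and at least one of (a) and (c).
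Let $T$ be the set of pairs that satisfy (a), or both (b) and (c). Then
$T=B\cup{\sq}$, and $T$ is the disjoint union of $B$ and $W$.

\begin{lem}\label{lem:BT}
Let $\gamma$ be $\sigma$ or $\mu$, and let $e\in P^2$.
\begin{enumerate}[\normalfont (i)]
\item If $(x,y)\in T$ and $x\ne y$, then $\rho(x)<\rho(y)$.
\item $e\in T$ iff $\gamma e\notin B$, and $e\in B$ iff $\gamma e\notin T$.
\item $T\comp B=B\comp T=B$ and $T\comp T=T$.
\end{enumerate}
\end{lem}

\begin{proof}
Item (i) holds because every pair in $T$ satisfies (a) or (c).

For (ii), note that $\gamma e$ satisfies (a) iff $e$ fails (b), and $\gamma e$
satisfies (b) iff $e$ fails (a). If the height difference of $e$ is $d$, then
that of $\gamma e$ is $1-d$. Since $d\ne1/2$, the pair $\gamma e$ satisfies (c)
iff $e$ fails (c). Now apply De Morgan's laws.

For (iii), each of (a), (b), (c) is preserved when $x$ is decreased or $y$ is
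increased, so ${\sq}\comp B\comp{\sq}\subseteq B$. Let $(x,y),(y,z)\in B$. If
one of these pairs satisfies (a), then $(x,z)\in B$ by the previous sentence.
Otherwise both satisfy (c), so $\rho(z)>\rho(\alpha x)$ and $(x,z)$ satisfies
(b) and (c). Hence $B\comp B\subseteq B$. As $T=B\cup{\sq}$, this gives the
inclusions from left to right. The reverse inclusions hold because $T$ is
reflexive.
\end{proof}

The equality $B\comp B=B$ may fail. We repair this by taking a densely ordered
family of copies of $P$. Dense orders serve a similar purpose in Maddux's
representations of Sugihara chains~\cite{Mad10}. Relational models in which
neither the unit nor the least element is standard also appear
in~\cite{Kuz23}.

\begin{thm}\label{thm:arcs}
For every symmetric helix $\mathbf P$ and unit $I$, the algebra
$\mathbf A(\mathbf P,I)$ is a representable DqRA.
\end{thm}

\begin{proof}
Let $X=P\times\mathbb Q$, with $\alpha(x,i)=(\alpha x,i)$ and
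$\beta(x,i)=(\beta x,-i)$. Then $\beta$ is self-inverse and
$\alpha\beta\alpha=\beta$ on $X$. For any $R\subseteq W$ put
\[
R_{ij}=\begin{cases}T&\text{if } i<j,\\ R\cup B&\text{if } i=j,\\
B&\text{if } i>j,\end{cases}
\qquad
h(R)=\{\,((x,i),(y,j))\mid (x,y)\in R_{ij}\,\}.
\]
The map $h$ is injective and preserves $\cap$ and $\cup$.

To see that $h(R)\comp h(S)=h(R\cdot S)$, we compute
$U=\bigcup_j R_{ij}\comp S_{jk}$ using Lemma~\ref{lem:BT}(iii). All the factors
are subsets of $T$. If $i<k$, then any $j$ strictly between them contributes
$T\comp T$, so $U=T$. Now let $i\ge k$. Unless $i=j=k$, one of the two factors
is $B$, and the contribution of $j$ is a subset of $B$. Any $j>i$ contributes
$T\comp B=B$. Hence $U=B$ if $i>k$. If $i=k$, then
\[
U=B\cup\big((R\cup B)\comp(S\cup B)\big)=B\cup(R\comp S)=B\cup(R\cdot S),
\]
where the last step uses $R\comp S\subseteq T=B\cup W$. In each case
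$U=(R\cdot S)_{ik}$.

On $X^2$, the map $\sigma$ changes the indices $(i,j)$ to $(j,i)$, and $\mu$
changes them to $(-i,-j)$. Both reverse the comparison between the indices.
Thus, for $\gamma\in\{\sigma,\mu\}$, the image of $((x,i),(y,j))$ under
$\gamma$ lies outside $h(R)$ iff $\gamma(x,y)\notin R_{ji}$. By
Lemma~\ref{lem:BT}(ii), this says that $(x,y)\in T$ when $i<j$, and that
$(x,y)\in B$ when $i>j$. When $i=j$ it says that either $(x,y)\in B$, or
$(x,y)\in W$ and $\gamma(x,y)\notin R$. So $h$ preserves the operations $-$ and
$'$ defined by~\eqref{eq:neg}, and also ${\sim}$, which is the inverse of~$-$.

Let ${\le}=h(I)$. This relation is reflexive, and it is transitive because
$I\cdot I=I$. If $(x,i)\le(y,j)\le(x,i)$, then $x=y$ by Lemma~\ref{lem:BT}(i),
and then $i=j$ because $(x,x)\notin B$. So $\le$ is a partial order. By
Lemma~\ref{lem:BT}(ii), the sets $B$ and $T$ are invariant under $\sigma^2$ and
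$\sigma\mu$, as is $I$. It follows that $\alpha$ is an order automorphism and
$\beta$ a dual order automorphism of $(X,\le)$.

Finally, $I\cdot R\cdot I=R$ iff ${\le}\comp h(R)\comp{\le}=h(R)$. So the
universe of $\mathbf A(\mathbf P,I)$ is the preimage under $h$ of the full DqRA
over $(X,\le,\alpha,\beta)$. It is therefore closed under the operations, and
$h$ embeds it in that algebra.
\end{proof}

For $k\ge1$, let $\mathbf A_k(\mathbf P,I)$ consist of the elements of
$\mathbf A(\mathbf P,I)$ that are invariant under the shift
$\sigma^{2k}\colon(x,y)\mapsto(\alpha^kx,\alpha^ky)$. This is a subalgebra,
since $\sigma^{2k}$ preserves products, commutes with $\sigma$, and satisfies
$\mu\sigma^{2k}=\sigma^{-2k}\mu$. If $\mathbf P$ has $M$ orbits, where $M$ is
finite, then there are at most $kM(M+1)$ arcs up to this shift, and so
$\mathbf A_k(\mathbf P,I)$ is finite. By~\eqref{eq:neg}, we have ${\sim}R=-R$
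exactly when $R$ is invariant under $\sigma^2$. In particular
$\mathbf A_1(\mathbf P,I)$ is cyclic.

\begin{ex}\label{ex:Z}
Let $P=\mathbb Z$ with its usual order, $\alpha x=x+1$, $\rho(x)=x$ and
$\beta x=-x$. Then $W$ is the union of the diagonal $\Delta$ and
$C=\{(x,x+1)\mid x\in\mathbb Z\}$, and $C\cdot C=\varnothing$. The algebra
$\mathbf A_1(\mathbf P,W)$ is the three-element chain $0<C<1$ with
$C\cdot C=0$. The algebra $\mathbf A_1(\mathbf P,\Delta)$ is the diamond
$\{\varnothing,\Delta,C,W\}$ with $0=1=\Delta$. Both are among the small
algebras left without a representation in~\cite[Section~5]{CR25}.
\end{ex}

\section{Deciding equations}\label{sec:decide}

For each normal term $u$ we construct a helix with finitely many orbits, and
show that if $u\le0$ fails in $\RDqRA$, then it fails in an algebra of arcs
over the double of this helix.

\subsection{Weighted helices}

\begin{df}
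A \emph{weighted helix} is a helix with a map $c\colon W\to\omega$ such that
$c(\alpha x,\alpha y)=c(x,y)$ for every arc $(x,y)$, and
\begin{equation}\label{eq:super}
c(x,y)+c(y,z)\le c(x,z)\qquad\text{whenever } x\sq y\sq z\sq\alpha x.
\end{equation}
\end{df}

It follows that $c(x,x)=0$, and that an arc weighs at least as much as any of
its subarcs.

Let $(l,r)$ be an arc of a weighted helix, and let $i,j\in\omega$ satisfy
$i+j<c(l,r)$. In particular $l\neq r$. We \emph{insert an orbit in $(l,r)$ with
weights $(i,j)$} as follows. Add distinct new points $\alpha^kw$, for
$k\in\mathbb Z$, with $\rho(\alpha^kw)=k+(2\rho(l)+\rho(r))/3$. For a new point
$x=\alpha^kw$ put
\[
x^-=\alpha^kl,\qquad x^+=\alpha^kr,\qquad \delta^-(x)=i,\qquad \delta^+(x)=j.
\]
For an old point $x$ put $x^-=x^+=x$ and $\delta^-(x)=\delta^+(x)=0$. For
distinct $x,y$, declare that $x\sqsubset y$ iff $x^+\sq y^-$ in the old order.
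Put $c(x,x)=0$, and for an arc $(x,y)$ with $x\ne y$ put
\begin{equation}\label{eq:weight}
c(x,y)=\delta^+(x)+c(x^+,y^-)+\delta^-(y).
\end{equation}
We call the orbits of $l$ and $r$ the \emph{parents} of the new orbit.

\begin{lem}\label{lem:insert}
The result of an insertion is a weighted helix. The order and the weights on
the old points are unchanged. Moreover $l\sqsubset w\sqsubset r$, $c(l,w)=i$
and $c(w,r)=j$.
\end{lem}

\begin{proof}
If $x\sqsubset y$, then $\rho(x)\le\rho(x^+)\le\rho(y^-)\le\rho(y)$. The first
inequality is strict if $x$ is new, the last if $y$ is new, and the middle one
if both are old. So $\rho(x)<\rho(y)$. If $x\sqsubset y\sqsubset z$, then
$x\ne z$ and $x^+\sq y^-\sq y^+\sq z^-$, so $x\sqsubset z$. Hence we have a
partial order. The map $\alpha$ is an automorphism of it, and
$w\sqsubset\alpha w$ because $r\sq\alpha l$.

We have $x^-\sq x\sq x^+$ for all $x$. Thus the pair $(x^+,y^-)$
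in~\eqref{eq:weight} is a subarc of $(x,y)$, and its old weight is defined. The
new weights are clearly invariant under $\alpha$. It suffices to
check~\eqref{eq:super} when $x\sqsubset y\sqsubset z\sq\alpha x$. Since
$\delta^-(y)+\delta^+(y)\le c(y^-,y^+)$, we get
\begin{align*}
c(x,y)+c(y,z)&\le\delta^+(x)+c(x^+,y^-)+c(y^-,y^+)+c(y^+,z^-)+\delta^-(z)\\
&\le\delta^+(x)+c(x^+,z^-)+\delta^-(z)=c(x,z).
\end{align*}
The remaining claims are immediate from the definitions.
\end{proof}

\subsection{The helix of a term}

Fix a normal term $u$ and let $n=\size u$. In a weighted helix, call a triple
$(x,y,s)$ \emph{admissible} if $(x,y)$ is an arc, $s$ is a subterm of $u$, and
\[
\size s\le c(x,y),\qquad \size s+|\rho(x)|\le n.
\]

Start with the helix $\mathbb Z$ of Example~\ref{ex:Z}, without $\beta$, and
put $c(x,x+1)=n$. We call its only orbit the \emph{root}, and write $o$ for its
point of height $0$. Note that $(o,\alpha o,u)$ is admissible. Now repeat the
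following step for as long as possible:
\begin{quote}
Choose an admissible triple of the form $(l,r,s_1\cdot s_2)$ that has not been
chosen before, and insert an orbit in $(l,r)$ with weights
$(\size{s_1},\size{s_2})$.
\end{quote}
The insertion is allowed since
$\size{s_1}+\size{s_2}<\size{s_1\cdot s_2}\le c(l,r)$. An insertion creates new
arcs and hence may create new admissible triples. The next lemma is the reason
why the process nevertheless stops.

A \emph{circuit} is a sequence $x_0\sq x_1\sq\dots\sq x_m=\alpha x_0$, and its
\emph{weight} is $\sum_{k<m}c(x_k,x_{k+1})$. The \emph{ancestors} of a set of
points are the orbits that meet the set, their parents, the parents of these,
and so on.

\begin{lem}\label{lem:circuit}
At every stage of the construction, the weight of a circuit plus the number of
its ancestors other than the root is at most $n$.
\end{lem}

\begin{proof}
We use induction on the number of insertions. Initially every circuit has
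weight $n$ and has the root as its only ancestor. Suppose that the orbit of $w$
has just been inserted in $(l,r)$ with weights $(i,j)$. We need only consider a
circuit that meets the new orbit.

The weight and the ancestors of a circuit do not change if we delete repeated
points, apply a power of $\alpha$, or pass to the circuit
$x_1,\dots,x_m,\alpha x_1$. So we may assume that the circuit is
\[
w=x_0\sqsubset x_1\sqsubset\dots\sqsubset x_m=\alpha w.
\]
The heights of $x_1,\dots,x_{m-1}$ lie strictly between $\rho(w)$ and
$\rho(w)+1$, so these points are old. By the definition of the new order,
\[
r\sq x_1\sq\dots\sq x_{m-1}\sq\alpha l.
\]
(If $m=1$, this sequence is just $r\sq\alpha l$.) Let $g$ be the sum of the
weights of the consecutive pairs in this sequence. By~\eqref{eq:weight}, our
circuit has weight $j+g+i$.

Now $l,r,x_1,\dots,x_{m-1},\alpha l$ is a circuit of old points, of weight
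$c(l,r)+g\ge i+j+g+1$. Its ancestors are exactly those of our circuit, with the
new orbit removed. The induction hypothesis for this old circuit gives the
result.
\end{proof}

\begin{prop}\label{prop:size}
The construction stops, and the final helix has at most $(2n^4+1)^n$ orbits.
Its arcs, up to the shift $\sigma^2$, can be listed in time $2^{O(n\log n)}$.
\end{prop}

\begin{proof}
Let $O$ be an orbit that is present at some stage, and let $x\in O$. By
Lemma~\ref{lem:circuit} for the circuit $x,\alpha x$, the orbit $O$ has at most
$n$ ancestors other than the root. List its ancestors in order of creation as
$O_0,O_1,\dots,O_k$. Here $O_0$ is the root, $O_k=O$ and $k\le n$.

For $1\le m\le k$, let $(l,r,s)$ be the triple for which $O_m$ was inserted.
Record the positions in the list of the orbits of $l$ and $r$, the integer
$\lfloor\rho(l)\rfloor$, and the subterm $s$. There are at most
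$n\cdot n\cdot 2n\cdot n$ possible records. Given $O_0,\dots,O_{m-1}$, the
record determines $l$. It then determines $r$, since
$\rho(l)<\rho(r)\le\rho(l)+1$. As no triple is chosen twice, it determines
$O_m$. So $O$ is determined by a sequence of at most $n$ records, and at every
stage there are at most $\sum_{k\le n}(2n^4)^k\le(2n^4+1)^n$ orbits. Since each
step adds an orbit, the construction stops.

The bound on ancestors also shows that all heights are multiples of $3^{-n}$.
To carry out the construction it is enough to store the arcs $(x,y)$ with
$0\le\rho(x)<1$, together with their weights. After an insertion the new arcs
are, up to shifts, $(w,w)$, $(w,\alpha w)$, and the pairs $(w,z)$ and
$(z,\alpha w)$ for which $(r,z)$ and $(z,\alpha l)$ are old arcs. So each step
takes time polynomial in $n$ and the number of orbits.
\end{proof}

Let $\mathbf P_u$ be the final helix, for some fixed effective order of
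choices, and let $\mathbf D_u$ be its double.

\subsection{The decision procedure}

From now on $W$ is the set of arcs of $\mathbf D_u$. For a map
$\pi\colon D_u\to X$ and a relation $R\subseteq X^2$, write
\[
\pi^*R=\{\,(x,y)\in W\mid(\pi x,\pi y)\in R\,\}.
\]

\begin{lem}\label{lem:truth}
Let $v$ be a valuation in the full DqRA over $(X,\le,\alpha,\beta)$ such that
$v(u)\not\subseteq0$. Then there is a map $\pi\colon D_u\to X$, commuting with
$\alpha$ and $\beta$, such that
\begin{enumerate}[\normalfont (i)]
\item $I=\pi^*({\le})$ is a unit of $\mathbf D_u$;
\item putting $V(p)=\pi^*v(p)$ for each variable $p$ defines a valuation in
$\mathbf A(\mathbf D_u,I)$;
\item $(o,\alpha o)\in V(u)$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $(a,b)\in v(u)$ with $(a,b)\notin 0$. Then $b\le\alpha a$, and so
$(a,\alpha a)\in v(u)$. We define $\pi$ along the construction of
$\mathbf P_u$, starting with $\pi(\alpha^ko)=\alpha^ka$. Suppose that the orbit
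of $w$ is inserted for $(l,r,s_1\cdot s_2)$. If
$(\pi l,\pi r)\in v(s_1\cdot s_2)$, choose $\pi w$ so that
\[
(\pi l,\pi w)\in v(s_1)\quad\text{and}\quad(\pi w,\pi r)\in v(s_2).
\]
Otherwise let $\pi w=a$. In both cases put $\pi(\alpha^kw)=\alpha^k\pi w$.
Finally, put $\pi\bar x=\beta\pi x$ for $x\in P_u$. Then $\pi$ commutes with
$\beta$, and it commutes with $\alpha$ because $\beta\alpha^{-1}=\alpha\beta$.

Consequently $\pi$, applied to pairs, commutes with $\sigma$ and $\mu$. Item
(i) follows, since $\le$ is a partial order that is invariant under $\sigma^2$
and $\sigma\mu$. Item (ii) follows from ${\le}\comp v(p)\comp{\le}=v(p)$. We
also see that $\pi^*$ preserves ${\sim}$, $-$, $'$, $1$ and $0$.

For (iii) we prove the following by induction on $s$. If $(x,y,s)$ is
admissible in $\mathbf P_u$ and $(\pi x,\pi y)\in v(s)$, then $(x,y)\in V(s)$.

If $s$ is a literal or a constant, then $V(s)=\pi^*v(s)$. If $s$ is
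$s_1\wedge s_2$ or $s_1\vee s_2$, then $(x,y,s_1)$ and $(x,y,s_2)$ are
admissible, and the induction hypothesis applies.

Let $s=s_1\cdot s_2$. Since the construction has stopped, the triple $(x,y,s)$
was chosen at some step. Let $w$ be the point inserted for it. By
Lemma~\ref{lem:insert} we have $c(x,w)=\size{s_1}$ and $c(w,y)=\size{s_2}$.
Also $|\rho(w)|\le|\rho(x)|+1$. Thus $(x,w,s_1)$ and $(w,y,s_2)$ are
admissible. By the choice of $\pi w$ and the induction hypothesis,
$(x,w)\in V(s_1)$ and $(w,y)\in V(s_2)$. Hence $(x,y)\in V(s)$.

Let $s=s_1+s_2$. We verify~\eqref{eq:arcplus}. If $\alpha^{-1}y\sq z\sq x$,
then $z\in P_u$ and $|\rho(z)|\le|\rho(x)|+1$. The arcs $(x,\alpha z)$ and
$(z,y)$ have $(x,y)$ as a subarc, so each weighs at least $c(x,y)$. Thus
$(x,\alpha z,s_1)$ and $(z,y,s_2)$ are admissible. By~\eqref{eq:plus} we have
$(\pi x,\alpha\pi z)\in v(s_1)$ or $(\pi z,\pi y)\in v(s_2)$. The induction
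hypothesis gives $(x,\alpha z)\in V(s_1)$ or $(z,y)\in V(s_2)$.

This completes the induction. Item (iii) is the case of the triple
$(o,\alpha o,u)$.
\end{proof}

\begin{thm}\label{thm:finite}
Let $u$ be a normal term of size $n$.
\begin{enumerate}[\normalfont (i)]
\item The inequality $u\le0$ fails in $\RDqRA$ if and only if it fails in
$\mathbf A_{2n+2}(\mathbf D_u,I)$ for some unit $I$.
\item It fails in a cyclic member of $\RDqRA$ if and only if it fails in
$\mathbf A_1(\mathbf D_u,I)$ for some unit $I$.
\end{enumerate}
\end{thm}

\begin{proof}
The implications from right to left follow from Theorem~\ref{thm:arcs}.

Suppose that $u\le0$ fails in $\RDqRA$. Then it fails in a full DqRA, and
Lemma~\ref{lem:truth} gives a unit $I$ and a valuation $V$. We will make $V$
periodic. Let $W_k$ be the set of arcs $(x,y)$ with $|\rho(x)|\le k$. For each
variable $p$ put $G_p=I\cdot(V(p)\cap W_n)\cdot I$, so that
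\[
V(p)\cap W_n\subseteq G_p\subseteq V(p)\cap W_{n+1}.
\]
Let $V_1(p)$ be the union of the images of $G_p$ under all integer powers of
the shift $(x,y)\mapsto(\alpha^{2n+2}x,\alpha^{2n+2}y)$. Then $V_1(p)$ belongs
to $\mathbf A_{2n+2}(\mathbf D_u,I)$. The images under the non-zero powers are
disjoint from $W_n$, so $V_1(p)$ and $V(p)$ agree on $W_n$.

The definition of each of $\cap$, $\cup$, $\cdot$, $+$, ${\sim}$, $-$, $'$ at
an arc in $W_k$ refers only to arcs in $W_{k+1}$. By induction, $V_1(s)$ and
$V(s)$ agree on $W_{n-\size s}$ for every subterm $s$ of $u$. Hence
$(o,\alpha o)\in V_1(u)$. But $(o,\alpha o)\notin0$, since
$\sigma(o,\alpha o)=(\alpha o,\alpha o)\in I$. This proves (i).

For (ii), project a failure in a cyclic representable algebra onto a full
factor. We obtain a valuation $v$ with $v(u)\not\subseteq0$ and
${\sim}v(p)=-v(p)$ for all $p$. Each $v(p)$ is then invariant under $\sigma^2$,
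and hence so is each $\pi^*v(p)$. Thus the valuation of Lemma~\ref{lem:truth}
already takes its values in $\mathbf A_1(\mathbf D_u,I)$.
\end{proof}

\begin{cor}\label{cor:upper}
The equational theories of $\RDqRA$ and of its cyclic members are in $\coNEXP$.
\end{cor}

\begin{proof}
Given an equation, compute $u$ by Lemma~\ref{lem:normal} and the arcs of
$\mathbf D_u$ by Proposition~\ref{prop:size}. Let $k=2n+2$, or $k=1$ in the
cyclic case. Up to the shift $\sigma^{2k}$ there are $N=2^{O(n\log n)}$ arcs.
So a unit $I$, and any element of $\mathbf A_k(\mathbf D_u,I)$, is described by
$N$ bits. The conditions on $I$, membership in the algebra, and the operations
can all be evaluated in time polynomial in $N$. To refute the equation, guess
$I$ and the values of the variables, and check that the value of $u$ is not
contained in $0$. This procedure is correct by Theorem~\ref{thm:finite}.
\end{proof}

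\subsection{A matching lower bound}

We use the following standard $\NEXP$-complete problem
(see~\cite{vEB97} and~\cite[Chapter~20]{Pap94}). An instance consists of a
finite set $\Theta$ of tiles, relations $H_1,H_2\subseteq\Theta^2$, a tile
$\theta_0$, and a number $k\ge1$ in unary. The question is whether there is a
map $f\colon\{0,\dots,2^k-1\}^2\to\Theta$ with $f(0,0)=\theta_0$ that sends
each pair of horizontally consecutive cells into $H_1$ and each pair of
vertically consecutive cells into $H_2$.

\begin{prop}\label{prop:lower}
From an instance of the tiling problem one can compute in polynomial time a
$\Lambda$-inequality that holds in every $\Rel(X)$ if and only if there is no
tiling.
\end{prop}

\begin{proof}
Let $m=2k$ and identify the cells with the words in $\{0,1\}^m$. Say that
$\theta$ at $\xi$ \emph{conflicts} with $\zeta$ at $\eta$ if one of the
following holds:
\begin{itemize}
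\item $\xi=\eta$ and $\theta\ne\zeta$;
\item $\eta$ is the right neighbour of $\xi$ and $(\theta,\zeta)\notin H_1$;
\item $\eta$ is the upper neighbour of $\xi$ and $(\theta,\zeta)\notin H_2$;
\item $\xi$ is the origin and $\theta\ne\theta_0$.
\end{itemize}
For fixed $\theta$ and $\zeta$ this is expressed by a propositional formula
$\varphi_{\theta\zeta}$ of polynomial size, built by $\wedge$ and $\vee$ from
statements ``the $j$th letter of $\xi\eta$ is $e$''.

Take variables $b_0,b_1$, variables $l_i,r_i$ for $0\le i<m$, and variables
$p_\theta,q_\theta$ for $\theta\in\Theta$. Let $l_m=\bigvee_\theta p_\theta$
and $r_m=\bigvee_\theta q_\theta$. For a word $\xi=e_1\dots e_i$ write
$b_\xi=b_{e_1}\cdots b_{e_i}$. Obtain the term $t_{\theta\zeta}$ from
$\varphi_{\theta\zeta}$ by replacing ``the $j$th letter is $e$'' with a product
of $2m$ factors, of which the $j$th is $b_e$ and the others are $b_0\vee b_1$.
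Put $L_0=l_0$ and $R_0=r_0$, and for $1\le i\le m$ put
\[
L_i=\big((l_ib_0\wedge l_ib_1)/l_{i-1}\big)\cdot L_{i-1},\qquad
R_i=R_{i-1}\cdot\big(r_{i-1}\backslash(b_0r_i\wedge b_1r_i)\big).
\]
The required inequality is
\begin{equation}\label{eq:tiling}
L_mR_m\le\bigvee_{\theta,\zeta\in\Theta}p_\theta\,t_{\theta\zeta}\,q_\zeta.
\end{equation}

Suppose that $(x,y)$ lies in the left side and not in the right side. Choose
$z$ with $(x,z)\in L_m$ and $(z,y)\in R_m$. By residuation and induction,
$L_i\le l_ib_\xi$ and $R_i\le b_\xi r_i$ for every word $\xi$ of length
$i\ge1$. So for each cell $\xi$ there are tiles $f(\xi)$ and $g(\xi)$ with
$(x,z)\in p_{f(\xi)}b_\xi$ and $(z,y)\in b_\xi q_{g(\xi)}$. If
$\varphi_{\theta\zeta}$ is true of $\xi\eta$, then
$b_\xi b_\eta\le t_{\theta\zeta}$, by induction on the formula. Hence $f(\xi)$
at $\xi$ never conflicts with $g(\eta)$ at $\eta$. It follows that $f=g$, and
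then that $f$ is a tiling.

Conversely, let $f$ be a tiling. Let $X$ consist of a point $*$ and points
$x_\xi,y_\xi$ for all words $\xi$ of length at most $m$. These points are
distinct, except that $x_\xi=y_\xi$ for the empty word. For $e\in\{0,1\}$,
$i<m$ and $\theta\in\Theta$ put
\begin{gather*}
b_e=\{\,(x_{e\xi},x_\xi),\ (y_\xi,y_{\xi e})\mid |\xi|<m\,\},\\
l_i=\{\,(*,x_\xi)\mid|\xi|=i\,\},\qquad r_i=\{\,(y_\xi,*)\mid|\xi|=i\,\},\\
p_\theta=\{\,(*,x_\xi)\mid |\xi|=m,\ f(\xi)=\theta\,\},\qquad
q_\theta=\{\,(y_\xi,*)\mid |\xi|=m,\ f(\xi)=\theta\,\}.
\end{gather*}
The pair $(*,*)$ lies in $l_0r_0$ and in each of the residuals that occur in
$L_m$ and $R_m$. So it lies in $L_mR_m$. For cells $\xi$ and $\eta$ there is
exactly one directed path of $(b_0\cup b_1)$-edges from $x_\xi$ to $y_\eta$,
and its labels spell $\xi\eta$. Thus $(x_\xi,y_\eta)\in t_{\theta\zeta}$ iff
$\varphi_{\theta\zeta}$ is true of $\xi\eta$. Since $f$ has no conflicts,
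$(*,*)$ is not in the right side of~\eqref{eq:tiling}.
\end{proof}

We can now state our main result.

\begin{thm}\label{thm:main}
The equational theory of $\RDqRA$ is decidable and $\coNEXP$-complete. Every
equation that fails in $\RDqRA$ fails in a finite member of $\RDqRA$. The same
statements hold for the class of cyclic members of $\RDqRA$.
\end{thm}

\begin{proof}
The upper bound is Corollary~\ref{cor:upper}, and the finite algebras are given
by Theorem~\ref{thm:finite}. The lower bound follows from
Proposition~\ref{prop:lower} and Lemma~\ref{lem:fragment}. It applies to the
cyclic members as well, since every $\Rel(X)$ is cyclic.
\end{proof}

The $\Lambda$-reducts of the algebras $\Rel(X)$ are the \emph{square}
relational models of the Lambek calculus with additives. A \emph{relativised}
relational model consists of all subsets of a transitive relation $U$, with the
residuals intersected with $U$ (cf.~\cite{AM94,Kuz23}).

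\begin{cor}\label{cor:lambek}
The equational theory of binary relations with intersection, union, composition
and both residuals is decidable and $\coNEXP$-complete. The same holds for the
relativised relational models.
\end{cor}

\begin{proof}
The first statement follows from Lemma~\ref{lem:fragment},
Corollary~\ref{cor:upper} and Proposition~\ref{prop:lower}. For the second,
take a new variable $q$ and let $\tau=q\wedge(q/q)$. Every value of $\tau$ in
$\Rel(X)$ is transitive, and every transitive $U$ is the value of $\tau$ at
$q=U$. In a given equation, replace each variable and each residual by its meet
with $\tau$. The new equation holds in all square models iff the given one
holds in all relativised models. This gives the upper bound. For the lower
bound, note that the derivation of a tiling from a failure
of~\eqref{eq:tiling} works without change in a relativised model.
\end{proof}

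\section{Undecidability and axiomatisability}\label{sec:limits}

\subsection{Finite posets and larger signatures}

In the representations of Theorem~\ref{thm:arcs}, every orbit of $\alpha$ is
infinite. We now show that automorphisms of infinite order are essential for
Theorem~\ref{thm:main}. As is usual for relation algebras (cf.~\cite{AGN97}),
we encode the word problem for semigroups. We need the following theorem of
Gurevich~\cite{Gur66} (see also~\cite{GL84}): no decidable set of semigroup
quasi-identities contains all those that hold in every semigroup and excludes
all those that fail in some finite semigroup.

Let $Q$ be the quasi-identity
$(s_1=t_1\ \&\ \dots\ \&\ s_k=t_k)\Rightarrow s_0=t_0$. We may assume that
$k\ge1$ and that each premise is also listed with its two sides exchanged. Take
new variables $q,b_0,\dots,b_k$ and let $\tau=q/q$. For a word $w$, obtain the
term $\hat w$ by replacing each letter $a$ with $a\wedge\tau$. Define the
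$\Lambda$-terms
\begin{gather*}
\kappa=\bigwedge_{i=1}^k\big(\tau\backslash(\hat t_i\vee b_i)\big)/\tau,\qquad
F=\tau(\hat s_0\wedge b_0)\tau,\\
G=\tau\Big((\hat t_0\wedge b_0)\vee\bigvee_{i=1}^k(\hat s_i\wedge b_i)\Big)\tau.
\end{gather*}

\begin{lem}\label{lem:word}
\leavevmode
\begin{enumerate}[\normalfont (i)]
\item Suppose that $Q$ holds in all semigroups. Under any valuation in any
$\Rel(X)$, if $(y,x)\in\kappa$ and $(x,y)\in F$, then $(x,y)\in G$.
\item Suppose that $Q$ fails in a finite semigroup. Then there are a finite
non-empty set $X$ and a valuation in $\Rel(X)$ with $\kappa=F=X^2$ and
$G=\varnothing$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), assume that $(x,y)\notin G$. The relation $\tau$ is a preorder. Let
$D=\{z\mid(x,z),(z,y)\in\tau\}$. A $\tau$-path between two points of $D$ stays
in $D$, so $w\mapsto\hat w\cap D^2$ is a semigroup homomorphism. Let $i\ge1$.
From $(y,x)\in\kappa$ we get $D^2\subseteq\hat t_i\cup b_i$, and from
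$(x,y)\notin G$ we get $\hat s_i\cap b_i\cap D^2=\varnothing$. Hence
$\hat s_i\cap D^2\subseteq\hat t_i\cap D^2$. As the premises are listed in both
directions, the homomorphism satisfies them, and so
$\hat s_0\cap D^2=\hat t_0\cap D^2$. Since $(x,y)\in F$ and
$\hat s_0\subseteq\tau$, some pair in $D^2$ lies in $\hat s_0\cap b_0$. This
pair lies in $\hat t_0\cap b_0$, so $(x,y)\in G$, a contradiction.

For (ii), let $X$ be the finite semigroup with an identity element adjoined.
Interpret each letter as the graph of right multiplication by its value. Then
$\hat s_i=\hat t_i$ for $i\ge1$ and $\hat s_0\not\subseteq\hat t_0$, provided
that we put $q=X^2$. Let each $b_i$ be the complement of $\hat t_i$.
\end{proof}

The lemma needs $\kappa$ to hold at the reversed pair $(y,x)$. Any means of
forcing this will give undecidability. The first one below uses the observation
behind~\cite[Theorem~5.12]{CR25}, that $x<\alpha x$ is impossible when $\alpha$
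has finite order.

\begin{thm}\label{thm:finiteorder}
Each of the following classes has an undecidable equational theory: the DqRAs
representable over a finite poset, those representable with $\alpha$ of finite
order, and those representable with $\alpha$ the identity.
\end{thm}

\begin{proof}
Each class contains $\Rel(X)$ for all finite $X$. By~\cite[Theorem~4.3]{CR25},
each of its members embeds in a product of full DqRAs in which $\alpha$ has
finite order. Consider the inequality
\[
1\wedge\kappa\wedge F\le G\vee0.
\]
In such a full DqRA, let $(x,y)$ lie in the left side and not in $0$. Then
$x\le y\le\alpha x$, which forces $x=y=\alpha x$, and so $(y,x)\in\kappa$. By
Lemma~\ref{lem:word}(i), the inequality holds in the class if $Q$ holds in all
semigroups. By Lemma~\ref{lem:word}(ii), it fails in some finite $\Rel(X)$ if
$Q$ fails in a finite semigroup. Now apply Gurevich's theorem.
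\end{proof}

Thus the finite representable DqRAs and the finitely representable DqRAs
generate different varieties. The same lemma shows that the signature of
Corollary~\ref{cor:lambek} is maximal among those formed from the basic
operations of the calculus of relations. The case of complement is already
known (see~\cite{Nak26}).

\begin{thm}\label{thm:maximal}
The equational theory of the algebras $\Rel(X)$ is undecidable in the signature
obtained by adding to $\Lambda$ any one of the following: the identity
relation, converse, the universal relation, the empty relation, complement.
\end{thm}

\begin{proof}
In the first three cases use the inequalities
\[
\mathrm{id}\wedge\kappa\wedge F\le G,\qquad \kappa^\smile\wedge F\le G,\qquad
\big((\top\backslash\kappa)/\top\big)\wedge F\le G,
\]
where $\top=X^2$. If $(x,y)$ lies in one of the left sides, then
$(y,x)\in\kappa$. So Lemma~\ref{lem:word} and Gurevich's theorem apply as
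before. In the last two cases $\top$ is definable, as
$\varnothing/\varnothing$ or as $q\vee q'$.
\end{proof}

\subsection{Equational bases}

J\'onsson~\cite{Jon91} proved that the representable relation algebras have no
equational basis in finitely many variables. We end by showing that the
decidable theory of Theorem~\ref{thm:main} has the same property. This is close
to the non-finite basis theorem of Hirsch and Mikul\'as~\cite{HM11}. We use the
relation algebras of Alm, Hirsch and Maddux~\cite{AHM16}, viewed as DqRAs in
the same way as $\Rel(X)$.

For $p\ge3$ and $m\ge1$, their symmetric relation algebra $\mathfrak L(p,m)$
has atoms $1,a_0,\dots,a_p,t_1,\dots,t_m$. Let $a=\bigvee_ia_i$ and
$t=\bigvee_kt_k$. For $i\ne j$ and $k\ne l$ the products are
\[
a_ia_i=1\vee a_i,\quad a_ia_j=\bigvee_{h\ne i,j}a_h,\quad a_it_k=t,\quad
t_kt_k=1\vee a,\quad t_kt_l=a.
\]
For fixed $m$ and every sufficiently large prime $p$, this algebra embeds in
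$\Rel(X)$ for a finite set $X$~\cite{AHM16}. We recall the reason. Take two
copies of the affine plane of order $p$, and let $a_i$ relate distinct points
of the same copy that lie on a line of direction $i$. Colour the edges between
the copies with $t_1,\dots,t_m$, independently and uniformly at random. The
number of witnesses required by the table is polynomial in $p$, and each is
missing with probability at most $(1-m^{-2})^{p-1}$.

\begin{thm}\label{thm:nfb}
The variety generated by $\RDqRA$ has no equational basis in finitely many
variables.
\end{thm}

\begin{proof}
Fix $k$. Choose a prime $p\ge3$ such that $\mathfrak L(p,m)$ is representable
for all $m\le2^k$, and let $\mathbf L=\mathfrak L(p,p+1)$. Given $k$ elements
of $\mathbf L$, merge those atoms $t_i$ that lie below the same ones among
them. This gives a subalgebra that contains the $k$ elements and is isomorphic
to $\mathfrak L(p,m)$ for some $m\le2^k$. So $\mathbf L$ satisfies every
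$k$-variable equation of $\RDqRA$. It remains to find an equation of $\RDqRA$
that fails in $\mathbf L$.

Regard $e,a_0,\dots,a_p,t_1,\dots,t_{p+1}$ as variables, and put
\[
d=e\vee a_0,\qquad b=a_1\vee\dots\vee a_p,\qquad \tau=d\wedge(d/d)\wedge(b/b).
\]
Let $g_1=t_1$ and $g_{i+1}=g_i\tau\wedge t_{i+1}$. Consider the inequality
\begin{equation}\label{eq:pigeon}
g_{p+1}b\le\bigvee_{i<j}(t_ie\wedge t_j)b\ \vee\
\bigvee_{i}\bigvee_{h\ge1}t_i(a_0a_h\wedge a_h).
\end{equation}
In $\Rel(X)$ we have $\tau\tau\le\tau$ and $\tau b\le b$. So if $(x,y)$ lies in
the left side, there are points $z_1,\dots,z_{p+1}$ with $(x,z_i)\in t_i$ and
$(z_i,y)\in b$ for all $i$, and $(z_i,z_j)\in\tau$ for $i<j$. By the pigeonhole
principle, there are $i<j$ and $h\ge1$ with $(z_i,y),(z_j,y)\in a_h$. If
$(z_i,z_j)\in e$, then $(x,y)\in(t_ie\wedge t_j)b$. Otherwise
$(z_i,z_j)\in a_0$, and $(x,y)\in t_i(a_0a_h\wedge a_h)$. By
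Lemma~\ref{lem:fragment}, \eqref{eq:pigeon} holds in $\RDqRA$.

In $\mathbf L$, let $e=1$ and interpret the other variables as the atoms of the
same names. Then $dd=d$ and $db=b$, so $\tau=d$ and $g_i=t_i$ for all $i$. The
left side of~\eqref{eq:pigeon} is $t$, while the right side is the least
element of $\mathbf L$.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

The automorphism $\alpha$ was introduced in~\cite{CR25} in order to represent
non-cyclic algebras and algebras with $0=1$. Theorems~\ref{thm:main}
and~\ref{thm:finiteorder} show that it is also responsible for decidability.
This is so even for cyclic algebras: the cyclic members of $\RDqRA$ have a
decidable equational theory, while those representable with $\alpha$ the
identity do not. The map $\beta$ plays no part in the termination argument. If
$\beta$, $\mu$ and the doubling are omitted, our proofs give
Theorem~\ref{thm:main} for the involutive FL-algebras constructed
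in~\cite[Theorem~3.12]{CR25} and their subalgebras.

We finish with three questions.
\begin{enumerate}
\item What is the complexity of the equations of $\RDqRA$ that do not involve
$\wedge$ or $\vee$? Our lower bound uses both operations.
\item Do the commutative members of $\RDqRA$ have a decidable equational
theory? Our construction does not preserve commutativity.
\item Is the set of $\Lambda$-equations that hold in $\Rel(X)$ for all
\emph{finite} sets $X$ decidable? The proof of Theorem~\ref{thm:finiteorder}
needs the constants $0$ and $1$.
\end{enumerate}

\end{document}
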